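\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\SM}{S_{\mathcal M}}
\newcommand{\Ha}{\mathcal H}
\newcommand{\BMO}{\mathrm{BMO}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A Short Proof of the Operator Valued $\mathcal H^1$--BMO Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hardy space, BMO space, Lusin integral, von Neumann algebra, Whitney box}
\subjclass[2020]{46L52, 42B30}

\begin{document}

\begin{abstract}
Mei proved that column BMO is the dual of the column Hardy space defined by the Lusin integral, over any semifinite von Neumann algebra. We give a short proof of this theorem, including its row and mixed forms, with explicit constants. The ingredients are:
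\begin{enumerate}
\item[(i)] two scalar estimates that follow from Plancherel's theorem;
\item[(ii)] a trace inequality for finitely many dyadic intervals;
\item[(iii)] the fact that the Whitney box over an interval lies in every cone with vertex in that interval.
\end{enumerate}
\end{abstract}

\maketitle

\section*{Introduction}

Fefferman's duality between $H^1$ and BMO \cite{FS} was extended to non-commutative martingales by Pisier and Xu \cite{PX}, and to operator valued functions by Mei \cite{Mei}. For functions on $\R$ with values in a semifinite von Neumann algebra $(\M,\tau)$, Mei considers the norms
\[
\|f\|_{\Ha^1_c}=\int_\R\tau\Big(\iint_{|x-t|<y}|\nabla f|^2dxdy\Big)^{1/2}dt,
\qquad
\|\varphi\|_{\BMO_c}=\sup_I\Big\|\frac1{|I|}\int_I|\varphi-\varphi_I|^2\Big\|_\M^{1/2},
\]
where $\nabla f$ is the gradient of the Poisson integral and $|m|^2=m^*m$. His main result \cite[Theorem 2.4]{Mei} is that $(\Ha^1_c)^*=\BMO_c$, with constants independent of $\M$. This note gives a shorter proof of it.

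To bound the pairing, Mei truncates $\varphi$, applies Green's formula, and inserts the inverse of a truncated $g$-function of $f$ as a weight. This operator function is differentiated in $y$ and compared, by harmonicity, with a truncated Lusin integral. The latter is discretized and played against a Carleson estimate for $\nabla\varphi$. For the converse, he constructs a bounded map from an $L^\infty$ column space to $\BMO_c$ and extends it by weak-$*$ continuity. The proof for spaces of homogeneous type \cite{FHW} combines these techniques with those of \cite{XXX}. Shorter duality proofs are known for Hardy spaces defined by wavelets (Hong and Yin \cite{HY}) or by atoms (Cano-M\'armol and Ricard \cite{CR}). These spaces then have to be identified with the one defined by the Lusin integral.

We work with the Lusin integral directly. The duality needs only a \emph{lower} bound for it, so we may discard everything in a cone except the Whitney boxes over the dyadic intervals containing its vertex. What remains is a dyadic square function, to which the telescoping argument of \cite{PX} applies as a finite computation. A polar decomposition takes the place of the inverse weight. We pair $\partial_xf$ with a compactly supported difference quotient of $\varphi$, so that the Carleson estimate has no tail terms. The converse follows from one weighted $L^2$ inequality. Thus the $g$-function, the differentiation and inversion of operator functions, the truncation of BMO functions and the weak-$*$ extension all disappear. Most of the individual devices have precedents, which are recorded after the proofs that use them.

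Section 1 fixes the definitions. Section 2 proves the scalar estimates, then the duality theorem, and finally derives the atomic decomposition. No result of the papers just mentioned is assumed.

\section{Preliminaries}

\subsection{The column spaces $L^p(\M,K_c)$}

Let $\tau$ be a normal semifinite faithful trace on $\M$, and let $\SM$ be the ideal of elements whose support has finite trace. For a Hilbert space $K$ and $p\in\{1,\infty\}$, the space $L^p(\M,K_c)$ is the first column of $L^p(\M\bar\otimes B(K))$. For columns $a,b$ put $\langle b,a\rangle=b^*a$ and $|a|_K=\langle a,a\rangle^{1/2}\in L^p(\M)$. The norm of $a$ is $\||a|_K\|_p$. When $K=L^2(\Omega,\mu)$ we write $L^p(\M,L^2_c(\mu))$ for the space and $\int b^*a\,d\mu$ for $\langle b,a\rangle$. We use three basic facts; see \cite[Chapter 2]{JLX}.
\begin{enumerate}
\item[(C1)] The algebraic tensor product $\SM\otimes K$ is dense in $L^1(\M,K_c)$. The dual of this space is $L^\infty(\M,K_c)$, under $\tau\langle b,a\rangle$.
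\item[(C2)] A bounded operator $T$ from $K$ to a Hilbert space acts on columns as $1\otimes T$. If $\|Th\|\le\|T'h\|$ for all $h\in K$, then $\langle Ta,Ta\rangle\le\langle T'a,T'a\rangle$. In other words, scalar quadratic inequalities hold in the operator order.
\item[(C3)] $L^1(\M,L^2_c(\mu))$ embeds injectively and contractively in the Bochner space $L^2(\mu;L^1(\M))$.
\end{enumerate}
We also use that the square root is operator monotone.

\subsection{Operator valued Hardy spaces}

Write $z=x+iy$ for points of the upper half plane $\R^2_+$, and set
\[
\Gamma(t)=\{z:|x-t|<y\},\qquad d\nu=y\,dxdy,\qquad \rho(z)=1+|z|^2 .
\]
On $\R$ we have $\rho(t)=1+t^2$. The Whitney box of a half-open dyadic interval $I$ is $W_I=I\times[|I|,2|I|)$. These boxes partition $\R^2_+$, and
\begin{equation}\label{box}
W_I\subset\Gamma(t)\quad(t\in I),\qquad\qquad \bigcup_{I\subseteq J}W_I=J\times(0,2|J|).
\end{equation}
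For a function $F$ on $\R^2_+$ with values in $L^1(\M)$ or $L^1(\M)^2$, put
\[
A(F)(t)=\Big(\iint_{\Gamma(t)}|F|^2dxdy\Big)^{1/2},\qquad \|F\|_T=\int_\R\tau\big(A(F)(t)\big)\,dt .
\]
Thus $\|F\|_T$ is the norm of $t\mapsto\chi_{\Gamma(t)}F$ in $L^1(\R;L^1(\M,L^2_c))$.

A function on $\R$ and its Poisson integral are denoted by the same letter. Following \cite{Mei}, $\Ha^1_c$ is the completion of the space of $\SM$-valued simple functions $f$ for which $\|f\|_{\Ha^1_c}=\|\nabla f\|_T$ is finite. Here simple functions vanish outside a set of finite measure.

Elements of the completion are identified with their gradients. Indeed, if $(f_n)$ is Cauchy, then \eqref{box} and (C3) show that $\nabla f_n$ converges in $L^2(W_I;L^1(\M)^2)$ for every $I$. Call the limit $\nabla f$. Passing to a subsequence that converges for almost every $t$, we see that the functions $t\mapsto\chi_{\Gamma(t)}\nabla f_n$ tend to $t\mapsto\chi_{\Gamma(t)}\nabla f$. So $\nabla f$ determines the limit $f$, and $\|f\|_{\Ha^1_c}=\|\nabla f\|_T$. A function on $\R$ belongs to $\Ha^1_c$ when its Poisson gradient is such a limit.

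The row space $\Ha^1_r$ is defined by $\|f\|_{\Ha^1_r}=\|f^*\|_{\Ha^1_c}$, and $\Ha^1_{cr}=\Ha^1_c+\Ha^1_r$ carries the usual norm of a sum. Finally, put
\[
\Ha^1_{c0}=\Ha^1_c\cap L^1(\M,L^2_c(\rho\,dt)),\qquad \Ha^1_{r0}=\{f^*:f\in\Ha^1_{c0}\}.
\]

\subsection{Operator valued BMO spaces}

By (C1), the dual of $L^1(\M,L^2_c(\rho\,dt))$ is $L^\infty(\M,L^2_c(dt/\rho))$, under the pairing $\tau\int\varphi^*f\,dt$. An element $\varphi$ of the latter space is determined by the integrals $\int\varphi g\,dt\in\M$, where $g\in L^2(\rho\,dt)$. In particular, its mean $\varphi_I$ over a bounded interval $I$ is defined. The space $\BMO_c$ consists of those $\varphi$ for which the norm in the introduction is finite, taken modulo constants. We set $\|\varphi\|_{\BMO_r}=\|\varphi^*\|_{\BMO_c}$ and give $\BMO_{cr}=\BMO_c\cap\BMO_r$ the maximum of the two norms.

\section{The Duality between $\Ha^1$ and BMO}

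\subsection{Two bounded maps into the upper half plane}

The first map is the Poisson gradient, which we apply to the Hardy side. Let $Z=\{g\in L^2(\rho\,dt):\int g\,dt=0\}$.

\begin{lemma}\label{poisson}
For $g\in L^2(\R)$ we have $2\iint|\nabla g|^2d\nu=\int|g|^2dt$. For $g\in Z$,
\begin{equation}\label{weight}
2\iint|\nabla g|^2\rho\,d\nu\le 9\int|g|^2\rho\,dt .
\end{equation}
\end{lemma}

\begin{proof}
We may take $g$ real. Let $\hat g(\xi)=\int g(t)e^{-it\xi}dt$ and $\mathcal Lh(z)=\frac1\pi\int_0^\infty h(\xi)e^{iz\xi}d\xi$. The Poisson integral of $g$ is $\Re\mathcal L\hat g$, so $|\nabla g|=|\mathcal L(\xi\hat g)|$. Plancherel's theorem in $x$ gives
\[
2\iint|\mathcal Lh|^2d\nu=\frac1\pi\int_0^\infty|h(\xi)/\xi|^2d\xi ,
\]
and the first assertion follows. If $g\in Z$, integration by parts gives $z\mathcal L(\xi\hat g)=i\mathcal L(\xi\hat g'+\hat g)$. Since $\hat g(0)=0$, Hardy's inequality $\|\hat g/\xi\|_2\le2\|\hat g'\|_2$ holds on $(0,\infty)$. Hence
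\[
2\iint|z|^2|\nabla g|^2d\nu=\frac1\pi\int_0^\infty|\hat g'+\hat g/\xi|^2d\xi\le\frac9\pi\int_0^\infty|\hat g'|^2d\xi=9\int t^2g^2dt .
\]
Adding the first assertion proves \eqref{weight}.
\end{proof}

\begin{proposition}\label{test}
The space $\Ha^1_{c0}$ consists exactly of the $f\in L^1(\M,L^2_c(\rho\,dt))$ with $\int f\,dt=0$. For such $f$,
\begin{equation}\label{mol}
\|f\|_{\Ha^1_c}\le3\sqrt\pi\;\tau\Big(\int|f|^2\rho\,dt\Big)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
First let $f$ be an $\SM$-valued step function with integral zero, and put $S=A(\nabla f)$. We have $\int dt/\rho=\pi$ and $\int_{x-y}^{x+y}\rho\,dt\le2y\rho(z)$. The Cauchy--Schwarz inequality, \eqref{weight} and (C2) therefore give
\[
\Big(\int S\,dt\Big)^2\le\pi\int S^2\rho\,dt\le2\pi\iint|\nabla f|^2\rho\,d\nu\le9\pi\int|f|^2\rho\,dt .
\]
Square roots and traces yield \eqref{mol}. These step functions are dense in $L^1(\M,Z_c)$, which is the space of all $f$ with integral zero. Convergence in this space implies pointwise convergence of the gradients. So each such $f$ lies in $\Ha^1_c$ and satisfies \eqref{mol}.

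Conversely, let $f\in\Ha^1_{c0}$, $m=\int f\,dt$ and $p=1/(\pi\rho)$. We have just shown that $f-mp\in\Ha^1_c$, so $mp\in\Ha^1_c$. But $|\nabla p(z)|=1/(\pi|z+i|^2)$, so $A(\nabla p)(t)$ is at least a positive multiple of $1/|t|$ for $|t|\ge1$. This is not integrable, and hence $m=0$.
\end{proof}

The second map is applied to the BMO side. It is the difference quotient
\[
D\psi(x,y)=\frac1{y^2}\int_0^y\big(\psi(x+s)-\psi(x-s)\big)\,ds .
\]

\begin{lemma}\label{haar}
\textup{(i)} Let $\psi$ be locally in $L^2$, and let $\Omega\subset\R^2_+$ be measurable. If a bounded interval $I$ contains $(x-y,x+y)$ for all $(x,y)\in\Omega$, then
\begin{equation}\label{local}
\iint_\Omega|D\psi|^2d\nu\le4\log2\int_I|\psi-\psi_I|^2dt .
\end{equation}
\textup{(ii)} If $\psi,g\in L^2(\R)$, or if $\psi\in L^2(dt/\rho)$ and $g\in Z$, then
\begin{equation}\label{repro}
\int\overline\psi g\,dt=\frac1{\log2}\iint\overline{D\psi}\,\partial_xg\,d\nu .
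\end{equation}
\end{lemma}

\begin{proof}
At height $y$, the maps $\psi\mapsto D\psi$ and $g\mapsto\partial_xg$ are the Fourier multipliers $2i(1-\cos y\xi)/(y^2\xi)$ and $i\xi e^{-y|\xi|}$. Since
\[
\int_0^\infty\frac{(1-\cos s)^2}{s^3}\,ds=\log2=\int_0^\infty\frac{2(1-\cos s)}{s}\,e^{-s}ds,
\]
Plancherel's theorem gives $\iint|D\psi|^2d\nu=4\log2\int|\psi|^2dt$ and \eqref{repro} for $\psi,g\in L^2(\R)$. This implies (i), because $D\psi=D((\psi-\psi_I)\chi_I)$ on $\Omega$.

Now apply (i) with $\Omega=\{|z|<R\}$ and $I=(-2R,2R)$, bound $\int_I|\psi-\psi_I|^2$ by $\int_I|\psi|^2$, and integrate against $R^{-3}dR$ over $R>1$. We obtain $\iint|D\psi|^2\rho^{-1}d\nu\le c\int|\psi|^2\rho^{-1}dt$ with a numerical constant $c$. By this and \eqref{weight}, for fixed $g\in Z$ both sides of \eqref{repro} are continuous in $\psi\in L^2(dt/\rho)$. As $L^2(\R)$ is dense in that space, (ii) follows.
\end{proof}

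\begin{remark}
Pairing the Poisson kernel with a compactly supported kernel is a classical use of Calder\'on's reproducing formula; see \cite{CF,W}. The space $Z$ is also the test space of \cite{CR}, where it is traced to Meyer. Hardy's inequality and the weight $\rho$ are used in \cite[Appendix C]{Mei26} to bound the operator valued $g$-function of an atom. The estimates \eqref{weight} and \eqref{mol} are the conical counterpart of that computation.
\end{remark}

\subsection{The duality theorem}

\begin{theorem}[Mei]\label{main}
\textup{(a)} $(\Ha^1_c)^*=\BMO_c$. More precisely, for each $\varphi\in\BMO_c$ the functional
\[
l_\varphi(f)=\tau\int\varphi^*f\,dt,\qquad f\in\Ha^1_{c0},
\]
has a unique bounded extension to $\Ha^1_c$. Every bounded functional on $\Ha^1_c$ arises in this way, and
\[
\tfrac16\|\varphi\|_{\BMO_c}\le\|l_\varphi\|\le11\|\varphi\|_{\BMO_c}.
\]
\textup{(b)} $(\Ha^1_r)^*=\BMO_r$, with the same pairing on $\Ha^1_{r0}$ and the same constants.

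\noindent\textup{(c)} $(\Ha^1_{cr})^*=\BMO_{cr}$, with the same pairing on $\Ha^1_{c0}+\Ha^1_{r0}$ and the same constants.
\end{theorem}

The non-commutative content of the theorem lies in the following lemma.

\begin{lemma}\label{tree}
Let $I,J$ range over a finite family of dyadic intervals, and let $N>0$. Suppose that $a_I\in\SM\otimes K$, $b_I\in L^\infty(\M,K_c)$, and $\sum_{I\subseteq J}|I|\,|b_I|_K^2\le N|J|$ for every $J$. Then
\[
\Re\sum_I|I|\,\tau\langle b_I,a_I\rangle\le\sqrt{2N}\int_\R\tau\Big(\sum_{I\ni t}|a_I|_K^2\Big)^{1/2}dt .
\]
\end{lemma}

\begin{proof}
By scaling the $b_I$ we may assume $N=2$. Put
\[
w_I=\Big(\sum_{J\supseteq I}|a_J|_K^2\Big)^{1/2},\qquad v_I=\Big(\sum_{J\supsetneq I}|a_J|_K^2\Big)^{1/2},\qquad d_I=w_I-v_I\ge0 .
\]
The intervals containing a given interval or point form a chain, so telescoping gives
\begin{equation}\label{tele}
w_I=\sum_{J\supseteq I}d_J,\qquad\Big(\sum_{J\ni t}|a_J|_K^2\Big)^{1/2}=\sum_{J\ni t}d_J .
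\end{equation}
Consider the columns $(v_I,a_I)$ and $B=(1,b_I)$ over $\C\oplus K$. The first has modulus $w_I$, so its polar decomposition is $Uw_I$ with $U^*U\le1$. From $(B-U)^*(B-U)\ge0$ we get
\[
\Re(B^*U)\le\tfrac12(B^*B+U^*U)\le1+\tfrac12|b_I|_K^2 .
\]
Multiply by $w_I$ and take the trace. Since $B^*Uw_I=v_I+\langle b_I,a_I\rangle$, the result is
\begin{equation}\label{step}
\Re\tau\langle b_I,a_I\rangle\le\tau(d_I)+\tfrac12\tau\big(w_I|b_I|_K^2\big).
\end{equation}
Sum \eqref{step} with weights $|I|$, and use the first identity in \eqref{tele} and $d_J\ge0$:
\[
\Re\sum_I|I|\,\tau\langle b_I,a_I\rangle\le\sum_J\tau\Big(d_J\Big(|J|+\tfrac12\sum_{I\subseteq J}|I|\,|b_I|_K^2\Big)\Big)\le2\sum_J|J|\,\tau(d_J).
\]
By the second identity in \eqref{tele}, this is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) \emph{Every $\varphi\in\BMO_c$ defines a bounded functional.} The $\M$-valued function $D\varphi$ is norm continuous on $\R^2_+$, since the kernel of $D$ depends continuously on $z$ in $L^2(\rho\,dt)$. We claim that for $F\in\SM\otimes L^2(\nu)$,
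\begin{equation}\label{tent}
\frac1{\log2}\iint\big|\tau\big((D\varphi)^*F\big)\big|\,d\nu\le11\,\|\varphi\|_{\BMO_c}\|F\|_T .
\end{equation}
Choose a measurable unimodular function $\theta$ with $\overline\theta\,\tau((D\varphi)^*F)\ge0$. Take $K=L^2(\R^2_+,dxdy)$ and
\[
a_I=\chi_{W_I}F,\qquad b_I=\chi_{W_I}\,\theta\,\frac y{|I|}\,D\varphi .
\]
Then $|I|\,\tau\langle b_I,a_I\rangle$ is the integral of $|\tau((D\varphi)^*F)|$ over $W_I$ with respect to $\nu$. By \eqref{box}, $\sum_{I\ni t}|a_I|_K^2\le A(F)(t)^2$. Also $y\le2|I|$ on $W_I$, so \eqref{box}, \eqref{local} and (C2) give
\[
\sum_{I\subseteq J}|I|\,|b_I|_K^2\le2\iint_{J\times(0,2|J|)}|D\varphi|^2d\nu\le8\log2\int_{5J}|\varphi-\varphi_{5J}|^2dt\le40\log2\,\|\varphi\|_{\BMO_c}^2|J| ,
\]
where $5J$ is concentric with $J$ and five times as long. Apply Lemma \ref{tree} to finite families increasing to all dyadic intervals. Since $\sqrt{80/\log2}<11$, we obtain \eqref{tent}.

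For $f\in\Ha^1_c$ define
\begin{equation}\label{L}
L_\varphi(f)=\frac1{\log2}\iint\tau\big((D\varphi)^*\partial_xf\big)\,d\nu .
\end{equation}
By \eqref{tent}, the integral converges absolutely and $|L_\varphi(f)|\le11\|\varphi\|_{\BMO_c}\|f\|_{\Ha^1_c}$ when $f$ is simple. The same bound on the absolute integral holds for all $f\in\Ha^1_c$, because gradients converge on each box.

If $f=mg$ with $m\in\SM$ and $g\in Z$, then $L_\varphi(f)=l_\varphi(f)$ by \eqref{repro} applied to $\psi=\tau(m^*\varphi)$. By Proposition \ref{test} and (C1), $L_\varphi=l_\varphi$ on all of $\Ha^1_{c0}$.

\smallskip
(ii) \emph{Every $l\in(\Ha^1_c)^*$ is represented on $\Ha^1_{c0}$.} By \eqref{mol}, $l$ is bounded on $\Ha^1_{c0}$ for the norm of $L^1(\M,L^2_c(\rho\,dt))$. The Hahn--Banach theorem gives $\varphi\in L^\infty(\M,L^2_c(dt/\rho))$ with $l(f)=\tau\int\varphi^*f\,dt$ on $\Ha^1_{c0}$. Such a $\varphi$ is unique up to a constant.

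Call $a\in L^1(\M,L^2_c(dt))$ an \emph{atom} if it is supported in a bounded interval $I$, has integral zero, and satisfies $\tau(\int|a|^2dt)^{1/2}\le|I|^{-1/2}$. Atoms lie in $\Ha^1_{c0}$ and have $\|a\|_{\Ha^1_c}\le3\sqrt\pi<6$. For $I=[-1,1]$ this follows from \eqref{mol}, since $\rho\le2$ on $I$. The general case follows by translation and dilation.

If $g$ has norm at most $|I|^{-1/2}$ in $L^1(\M,L^2_c(I))$, then $a=(g-g_I)\chi_I$ is an atom by (C2), and $\tau\int_I(\varphi-\varphi_I)^*g\,dt=l(a)$. Taking the supremum over $g$ and $I$, we get from (C1)
\begin{equation}\label{atom}
\|\varphi\|_{\BMO_c}\le\sup_{a\text{ atom}}|l(a)|\le6\|l\| .
\end{equation}

\smallskip
(iii) \emph{$\Ha^1_{c0}$ is dense in $\Ha^1_c$.} Let $f$ be a simple function of finite norm. Take an increasing sequence of compact sets $\Omega_n$ with union $\R^2_+$, and put
\[
f_n=\frac1{\log2}\,D^*(\chi_{\Omega_n}\partial_xf),
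\]
where $D^*$ is the adjoint of $D:L^2(\R)\to L^2(\nu)$. The kernel of $D$ has compact support and integral zero, so $f_n\in\SM\otimes Z$. By \eqref{repro}, the scalar coefficients of $f_n$ converge in $L^2(\R)$ to those of $f$. In particular, $\nabla f_n\to\nabla f$ on each box.

For $n>k$, choose a functional of norm at most one that norms $f_n-f_k$ in $\Ha^1_c$, and represent it by $\varphi$ as in (ii). By \eqref{tent} and \eqref{atom},
\[
\|f_n-f_k\|_{\Ha^1_c}=\frac1{\log2}\iint_{\Omega_n\setminus\Omega_k}\tau\big((D\varphi)^*\partial_xf\big)\,d\nu\le66\,\|\chi_{\Omega_k^c}\partial_xf\|_T .
\]
The right side tends to zero by dominated convergence, with majorant $\tau(A(\nabla f)(t))$. So $(f_n)$ converges in $\Ha^1_c$, and its limit is $f$ because it has the same gradient. Parts (i)--(iii) prove (a).

\smallskip
(iv) \emph{The row and mixed spaces.} Taking adjoints gives (b), with the functional again given by \eqref{L}. For $\varphi\in\BMO_{cr}$, the single formula \eqref{L} therefore defines a functional on $\Ha^1_c+\Ha^1_r$ of norm at most $11\|\varphi\|_{\BMO_{cr}}$.

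Conversely, let $l\in(\Ha^1_{cr})^*$. Its restrictions to $\Ha^1_c$ and $\Ha^1_r$ are represented by $\varphi_c\in\BMO_c$ and $\varphi_r\in\BMO_r$, of norms at most $6\|l\|$. They have the same pairing with $\SM\otimes Z$, so they differ by a constant. Thus $\varphi_c\in\BMO_{cr}$ represents $l$. Uniqueness of the extension follows from (iii), and (c) is proved.
\end{proof}

\begin{remark}
The telescoping in Lemma \ref{tree} comes from the martingale proof of Fefferman's inequality; see \cite{G} for the scalar case and \cite{PX} for the non-commutative one. Hong and Yin \cite[Section 3]{HY} prove this estimate for wavelet coefficients, using the Cauchy--Schwarz inequality with the weights $w_I^{\pm1}$ where we use \eqref{step}. Mei's proof adapts the same martingale argument, and the boxes $W_I$ occur there in the estimate of the Carleson factor. Grouping a Lusin integral by Whitney boxes is classical \cite{CF}. Testing on atoms as in (ii) is also standard; compare \cite[Theorem 2.8]{Mei} and \cite{CR}.
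\end{remark}

\subsection{The atomic decomposition}

The proof also recovers \cite[Theorem 2.8]{Mei}.

\begin{corollary}
Every $f\in\Ha^1_c$ is a sum $\sum_j\lambda_ja_j$ with atoms $a_j$ and $\sum_j|\lambda_j|<\infty$. The infimum of $\sum_j|\lambda_j|$ over these representations lies between $\frac16\|f\|_{\Ha^1_c}$ and $11\|f\|_{\Ha^1_c}$.
\end{corollary}

\begin{proof}
Let $\mathcal A$ be the set of atoms and $Q:\ell^1(\mathcal A)\to\Ha^1_c$ the summation map. By part (ii) above, $\|Q\|\le6$. By \eqref{atom} and Theorem \ref{main}, $\|l\|\le11\|Q^*l\|$ for every $l\in(\Ha^1_c)^*$. The dual form of the open mapping theorem shows that the image under $Q$ of the open ball of radius $11$ contains the open unit ball.
\end{proof}

\end{document}
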